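\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\VL}{[\mathscr{L}(\Gamma)]_{\BZ[E]}}
\DeclareMathOperator{\wt}{wt}

\title{Arborescences of Covering Graphs by Row and Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_v(\Gamma)$ be the total weight of the \emph{arborescences} of a directed
graph $\Gamma$ with root $v$. Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang
proved that for a $k$-fold cover $\tG$, the ratio $A_{\tilde v}(\tG)/A_v(\Gamma)$
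is $1/k$ times the determinant of a \emph{voltage Laplacian}. We give a short
proof of their theorem in full generality. We add $1$ to $k$ entries of the
Laplacian of $\tG$ and evaluate the resulting determinant in two ways, using only
the Matrix Tree Theorem and elementary row and column operations.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the formula that compares the
arborescences of a weighted directed graph $\Gamma$ with those of a cover $\tG$.
An \emph{arborescence} with root $v$ is a spanning tree all of whose edges point
toward $v$, and $A_v(\Gamma)$ denotes the total weight of these trees.

The comparison goes back to the work of Galashin and Pylyavskyy on $R$-systems
\cite{GP}. Their results imply that, for a strongly connected simple graph, the
ratio $A_{\tilde v}(\tG)/A_v(\Gamma)$ is the same for every vertex $v$ and every
lift $\tilde v$. Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang computed this
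ratio in terms of a matrix $\VL$, recalled in Definition~\ref{def:VL}. For a
regular cover, this matrix is the voltage Laplacian after restriction of scalars.

\begin{theorem}[{\cite[Theorem~1.3]{CDH}}]\label{main}
Let $\Gamma$ be an edge-weighted directed multigraph and let $\tG$ be a $k$-fold
cover of $\Gamma$. For every vertex $v$ of $\Gamma$ and every lift $\tilde v$ of
$v$,
\[
  k\,A_{\tilde v}(\tG)=A_v(\Gamma)\,\det\VL .
\]
In particular, whenever $A_v(\Gamma)\neq0$,
\[
  \frac{A_{\tilde v}(\tG)}{A_v(\Gamma)}=\frac1k\det\VL .
\]
\end{theorem}

Loops and parallel edges are allowed, neither graph has to be connected, and the
cover need not be regular. Since $\VL$ does not involve the root, the invariance
of the ratio follows at once.

\begin{corollary}\label{invariance}
The ratio $A_{\tilde v}(\tG)/A_v(\Gamma)$ takes the same value for all $v$ with
$A_v(\Gamma)\ne0$ and all lifts $\tilde v$ of $v$.
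\end{corollary}

The proof in \cite{CDH} begins with a change of basis that makes the Laplacian of
$\tG$ block triangular, with diagonal blocks the Laplacian of $\Gamma$ and $\VL$.
The difficulty is that $A_{\tilde v}(\tG)$ is a \emph{minor} of the Laplacian, and
a change of basis does not preserve minors. Section~3.4 of \cite{CDH} tracks the
minor by factoring the change of basis, building a sequence of auxiliary graphs
with signed weights, and sorting the arborescences of each into four classes.

One can instead work with the characteristic polynomial, which a change of basis
does preserve. Cimasoni and Kassel \cite{CK} factor a general class of operators
on covers in this way, with applications to spanning trees of undirected graphs.
For directed graphs, Ju, Ni, Wang, and Xiao \cite[Lemma~2.4]{JNWX2} extract the
linear coefficient of the factored characteristic polynomial and obtain
\begin{equation}\label{summed}
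  \sum_{p\in\tilde V}A_p(\tG)=\det\VL\cdot\sum_{u\in V}A_u(\Gamma).
\end{equation}
This identity mixes all the roots. To recover Theorem~\ref{main} from it, one
needs a second argument showing how the left side is shared among the roots, such
as an independent proof of Corollary~\ref{invariance}, and one must then cancel
the sum on the right.\footnote{Theorem~\ref{main} is restated as Proposition~2.5
of \cite{JNWX2} and proved in Section~5 of that paper. We have not seen that
section, so our comparison is with the route through \eqref{summed}.}

Our proof treats a single root from the start. We turn the minor into a full
determinant \emph{before} triangularizing, by adding $1$ to the entries of row
$\tilde v$ that lie in the columns of the fiber over $v$. Nothing then has to be
tracked through the change of basis. The proof needs no auxiliary graphs,
characteristic polynomials, or information about the kernel of the Laplacian
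beyond its zero row sums, and it never divides.

The two ingredients are known. The triangularizing operations are those of
\cite[Section~3.3]{CDH}. Counting trees by adding a matrix of rank one to a
Laplacian goes back to Temperley \cite{Tem} and was developed by Klee and Stamps
\cite{KS}; for a nonsymmetric version, see \cite[Lemma~2.1]{Zhe}. Our contribution
is the choice of a perturbation that singles out one root and is also compatible
with the triangularization.

Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:proof}
contains the proof and an example, and Section~\ref{sec:future} recalls a question
that remains open.

\section{Background and Definitions}\label{sec:background}

\subsection{Arborescences}
A \emph{graph} $\Gamma=(V,E,\wt)$ is a finite directed multigraph with a weight
$\wt(e)$ on each edge. We take the weights of the base graph to be indeterminates
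and write $\BZ[E]$ for the polynomial ring they generate. The first identity of
Theorem~\ref{main} holds in $\BZ[E]$, so it specializes to weights in any
commutative ring. A sum over $e=(u,w)$ runs over all edges from $u$ to $w$. The
determinant of an empty matrix is $1$.

\begin{definition}
An \emph{arborescence} with root $v$ is a spanning tree $T$ containing a directed
path from every vertex to $v$. We set $A_v(\Gamma)=\sum_T\prod_{e\in T}\wt(e)$,
where $T$ runs over all such trees.
\end{definition}

\subsection{The Laplacian matrix and the Matrix Tree Theorem}

\begin{definition}
Let $d(u)$ be the total weight of the edges leaving $u$. The \emph{Laplacian}
$L(\Gamma)$ is the $V\times V$ matrix with entries
\[
  L(\Gamma)[u,w]=\delta_{uw}\,d(u)-\sum_{e=(u,w)}\wt(e).
\]
\end{definition}

Each row of $L(\Gamma)$ sums to $0$. The following classical result is the only
one we quote in the proof.

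\begin{theorem}[Matrix Tree Theorem {\cite{Cha}, \cite[Theorem~5.6.8]{Sta}}]\label{MTT}
Deleting row $v$ and column $v$ from $L(\Gamma)$ leaves a matrix with determinant
$A_v(\Gamma)$.
\end{theorem}

\subsection{Covering graphs}

\begin{definition}
A \emph{$k$-fold cover} of $\Gamma$ is a graph $\tG=(\tilde V,\tilde E,\wt)$ with
a map $\pi:\tG\to\Gamma$ preserving sources, targets, and weights, such that every
vertex has $k$ preimages and, for each $p\in\tilde V$, the edges leaving
(respectively, entering) $p$ map bijectively onto the edges leaving (respectively,
entering) $\pi(p)$.
\end{definition}

Number the lifts of each vertex $u$ arbitrarily as $u^1,\dots,u^k$; they form the
\emph{fiber} over $u$. From now on we write $L=L(\Gamma)$ and $\tilde L=L(\tG)$.
The covering property enters the proof only through the identity
\begin{equation}\label{fiber}
  \sum_{t=1}^k\tilde L[u^t,w^r]=L[u,w]\qquad(u,w\in V,\ 1\le r\le k).
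\end{equation}
To check it, note that the degree terms agree because $d(w^r)=d(w)$. The edge
terms agree because each edge from $u$ to $w$ has exactly one lift entering $w^r$,
and that lift starts in the fiber over $u$.

\subsection{The voltage Laplacian matrix}

\begin{definition}[{\cite[Section~3.3]{CDH}}]\label{def:VL}
The matrix $\VL$ has rows and columns indexed by the vertices $u^t$ with $t\ge2$,
and entries\footnote{In \cite{CDH} this matrix is written as $D-A$. In the arXiv
version, the sum subtracted in the entry $A[v_i^t,v_j^r]$ is misprinted as running
over the edges $(v_j^r,v_i^1)$. The proof and examples there use the edges
$(v_i^t,v_j^1)$, as does the restatement in \cite{JNWX1}, and so do we.}
\[
  \VL[u^t,w^r]=\tilde L[u^t,w^r]-\tilde L[u^t,w^1].
\]
\end{definition}

\begin{remark}[Restriction of scalars]
For regular covers, \cite{CDH} also describes this matrix through voltages, and
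the two descriptions agree. Such a cover is given by a group $G$ of order $k$ and
voltages $\nu:E\to G$. Its vertices are $u^g$ for $g\in G$, and an edge $e=(u,w)$
lifts to the edges $(u^g,w^{\nu(e)g})$. The \emph{voltage Laplacian} has entries
\[
  \mathscr L(\Gamma)[u,w]=\delta_{uw}\,d(u)-\sum_{e=(u,w)}\wt(e)\,\nu(e)
\]
in the ring $S=\BZ[E][G]/\langle\sum_{g\in G}g\rangle$, and it acts on $S^V$ by
$(x_u)_u\mapsto\bigl(\sum_u\mathscr L(\Gamma)[u,w]\,x_u\bigr)_w$. The elements
$h\ne1$ form a $\BZ[E]$-basis of $S$, and $1=-\sum_{h\ne1}h$. Hence
\[
  \mathscr L(\Gamma)[u,w]\,g=\sum_{h\in G}\tilde L[u^g,w^h]\,h
  =\sum_{h\ne1}\bigl(\tilde L[u^g,w^h]-\tilde L[u^g,w^1]\bigr)h .
\]
So Definition~\ref{def:VL} gives the matrix of this action over $\BZ[E]$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be $L$ with $1$ added to the entry $(v,v)$. Let $\tilde M$ be $\tilde L$
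with $1$ added to each of the $k$ entries $(\tilde v,v^1),\dots,(\tilde v,v^k)$.
We compute $\det\tilde M$ twice.

\smallskip
\emph{First computation.} Row $\tilde v$ of $\tilde M$ sums to $k$, and every other
row sums to $0$. Add all the other columns to column $\tilde v$, so that this
column has $k$ on the diagonal and $0$ elsewhere, and expand along it. Outside row
$\tilde v$ the matrices $\tilde M$ and $\tilde L$ agree, so Theorem~\ref{MTT} gives
\[
  \det\tilde M=k\,A_{\tilde v}(\tG).
\]
The same computation with $k=1$ gives $\det M=A_v(\Gamma)$.

\smallskip
\emph{Second computation.} Start again from $\tilde M$. For each $u\in V$, add rows
$u^2,\dots,u^k$ to row $u^1$. By \eqref{fiber}, row $u^1$ now has the entry
$M[u,w]$ in each of the columns $w^1,\dots,w^k$; the added $1$'s contribute
exactly when $u=w=v$.

Next, for each $w\in V$, subtract column $w^1$ from columns $w^2,\dots,w^k$. For
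$r\ge2$, the entry $(u^1,w^r)$ becomes $0$. For $t,r\ge2$, the entry $(u^t,w^r)$
becomes $\tilde L[u^t,w^r]-\tilde L[u^t,w^1]$, since an added $1$ occurs in both
columns or in neither. Listing the vertices $u^1$ first, we have shown that
\[
  \det\tilde M=\det\begin{bmatrix}M&0\\ \ast&\VL\end{bmatrix}
  =A_v(\Gamma)\,\det\VL .
\]
Comparing the two computations proves the theorem.
\end{proof}

\begin{remark}
The proof shows where the factor $k$ comes from. Adding a single $1$ at
$(\tilde v,\tilde v)$ would give the determinant $A_{\tilde v}(\tG)$, but it would
spoil the block of zeros. Spreading the $1$ across the fiber restores that block
and changes the row sum from $1$ to $k$.
\end{remark}

\begin{example}
Let $\Gamma$ have vertices $v$ and $w$, an edge $(v,w)$ of weight $a$, and two edges
$(w,v)$ of weights $b$ and $c$. Let $\tG$ be the $2$-fold cover in which only the
edge of weight $c$ exchanges the sheets, and take $\tilde v=v^2$. In the order
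$v^1,w^1,v^2,w^2$, the second computation reads
\[
  \tilde M=\begin{bmatrix}
    a&-a&0&0\\ -b&b+c&-c&0\\ 1&0&a+1&-a\\ -c&0&-b&b+c
  \end{bmatrix}
  \ \longrightarrow\
  \left[\begin{array}{cc|cc}
    a+1&-a&0&0\\ -b-c&b+c&0&0\\ \hline 1&0&a&-a\\ -c&0&c-b&b+c
  \end{array}\right].
\]
The diagonal blocks have determinants $b+c=A_v(\Gamma)$ and $2ac$, so
$A_{v^2}(\tG)=ac(b+c)$. Indeed, an arborescence with root $v^2$ must contain the
edges $(v^1,w^1)$ and $(w^1,v^2)$, of weights $a$ and $c$, and it may use either
edge leaving $w^2$.
\end{example}

\section{Future Directions}\label{sec:future}

The ratio in Theorem~\ref{main} is a polynomial with integer coefficients
\cite[Corollary~1.6]{CDH}. These coefficients were conjectured to be nonnegative
\cite[Conjecture~1.7]{CDH}, and Ju, Ni, Wang, and Xiao have recently proved this
\cite{JNWX2}. Our argument is not bijective, and it leaves open the following
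question from those two papers.

\begin{problem}
Describe a family of combinatorial objects whose total weight is $\frac1k\det\VL$
for an arbitrary $k$-fold cover.
\end{problem}

\end{document}
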